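\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\TR}{\mathbf{Tr}}
\newcommand{\STR}{\mathbf{Str}}
\newcommand{\Res}{\mathrm{Res}\,}
\newcommand{\SRes}{\mathrm{SRes}\,}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bD}{\bar{\mathcal{D}}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\ba}{\bar{a}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\epsilon}
\newcommand{\Gl}{\Gamma_{\rm loc}}

\begin{document}

\begin{center}
{\large\bfseries Gauge Fields on $\CP$:\\[4pt]
An Exact Volume Element for the Gauge Orbit Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the Jacobian in the volume element of the gauge orbit space for
$SU(N)$ gauge fields on $\CP$, to all orders in the fields and their
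derivatives. Earlier calculations gave the terms of scaling dimension $\leq 4$,
most of them with divergent coefficients. Our coordinates are a hermitian matrix
field $H$ and the $(0,2)$ component of the field strength. In these coordinates
the Jacobian is the analytic torsion of a pseudodifferential complex, even when
the gauge field does not define a holomorphic bundle. Its logarithm consists of a
gauged four-dimensional Wess-Zumino-Witten (WZW) action with coefficient
$3/(2\pi r^2)$, two local terms of dimension four, and the real part of a
holomorphic functional which is independent of $H$. We give all Taylor
coefficients of this functional. There are no field-dependent ultraviolet
divergences. The formula extends to every instanton background on a
K\"ahler-Einstein surface of positive curvature. For irreducible instantons on K3
or a torus, only the two local terms remain.
\end{abstract}

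\section{Introduction}

The functional integral of a gauge theory runs over the gauge orbit space
$\mathcal{C}$, the quotient of the space $\mathcal{A}$ of potentials by the gauge
transformations. In two dimensions the volume element on $\mathcal{C}$ is known in
closed form. The potentials can be written in terms of a complex matrix $M$, and
the Jacobian is the exponential of a WZW action for $H=M^\dagger M$
\cite{PW,GK}. This formula underlies the Hamiltonian analysis of Yang-Mills theory
in $2+1$ dimensions \cite{KKN}. Our purpose is to obtain a four-dimensional
counterpart of it.

The problem was formulated on $\CP$ by Nair \cite{Nair}. He identified the leading
divergence of the Jacobian $e^\Gamma$ as a gauged version of the four-dimensional
WZW action of \cite{Don,NS}. Karabali, Maj and Nair \cite{KMN1,KMN2} then
calculated the terms in $\Gamma$ of scaling dimension $\leq 4$. They found a WZW
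term with coefficient $7/(2\pi r^2)$, where $r$ is the radius of $\CP$, together
with a quadratically divergent mass term and several log-divergent terms. The
infinitely many terms of higher dimension were left undetermined. To our knowledge
this is still the most complete result. Both \cite{KMN2} and the later review
\cite{Maj} regard an exact calculation as out of reach.

Exact results are available for fields with $F^{0,2}=0$. Such a field defines a
Dolbeault complex, and the dependence of its Ray-Singer torsion \cite{RS} on $H$
is given by the anomaly formula of Bismut, Gillet and Soul\'e \cite{BGS}. Losev,
Moore, Nekrasov and Shatashvili \cite{LMNS} related this torsion to
four-dimensional $bc$ systems and WZW actions. But these fields have infinite
codimension in $\mathcal{A}$, and a volume element requires the general case.

We treat the general case by making two changes in the coordinates of \cite{KMN2}.
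The part of the potential which is not generated by $M$ is placed on a slice that
does not depend on $H$, and this slice is coordinatized by $F^{0,2}$ itself. The
slice is that of Kuranishi theory \cite{DK}, and the use of self-dual curvature
components as integration variables is familiar from Nicolai maps \cite{Nic}. The
differential of these coordinates provides a complex for $F^{0,2}\neq 0$ as well.
Its torsion is the Jacobian, in the spirit of Schwarz's work \cite{Sch}. The main
new step is the exact evaluation of this torsion, given in (\ref{main}).

Section 2 sets up the parametrization, and section 3 expresses the volume element
as a ratio of two determinants. As in two dimensions and in \cite{KMN2}, that step
is formal, and the volume element is defined by regularizing the determinants. We
do this in section 4, after which no approximation is made. Section 5 contains the
results and their derivation, and section 6 compares them with \cite{KMN2}. Three
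appendixes give the residue calculations, the series for the holomorphic
functional, and two checks of the coefficients.

\section{Parametrization of gauge fields}

Let $X$ be a compact K\"ahler-Einstein surface, with
\begin{equation}
ds^2=g_{a\bar a}\,dz^a d\bar z^{\bar a},\qquad
\omega=i g_{a\bar a}\,dz^a\wedge d\bar z^{\bar a},\qquad
\mathrm{Ric}_{a\bar a}=\kappa\, g_{a\bar a}.
\end{equation}
The first Chern form is $c_1=\kappa\omega/2\pi$. Integrals of functions are taken
with the Riemannian volume element $\omega^2/8$ unless another one is shown. For
$\CP$ with K\"ahler potential $r^2\log(1+\bar z\cdot z/r^2)$ we have
$\kappa=3/r^2$. We use unitary tangent frames, sum over repeated indices
$i,j,k=1,2$, and set $\e_{12}=1$.

We fix an antiself-dual reference connection on an $SU(N)$ bundle over $X$. Its
covariant derivatives, including the Levi-Civita connection, are $\nabla_i$ and
$\bn_i$. The case studied in \cite{KMN2} is the trivial connection on $\CP$. Let
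$V_q$ be the space of $(0,q)$-forms in the complexified adjoint representation.
Let $\HH^q\subset V_q$ be the harmonic forms of the reference connection, with
orthogonal projections $\pi_q$. We assume that
\begin{equation}
\HH^2=0 .\label{H2}
\end{equation}
On $V_2$ we have $-\bn\cdot\nabla=-\nabla\cdot\bn+2\kappa$, so (\ref{H2}) is
automatic for $\kappa>0$. On $V_0$ we have $\bn\cdot\nabla=\nabla\cdot\bn$, so the
elements of $\HH^0$ are covariantly constant. On K3 or a torus a parallel two-form
identifies $V_2$ with $V_0$, and (\ref{H2}) holds for irreducible instantons. For
the trivial connection on $\CP$, $\HH^0$ consists of the constants and $\HH^1=0$.

Following \cite{Nair,KMN2}, we write the covariant derivatives of the gauge field as
\begin{equation}
D_i=M(\nabla_i-a_i)M^{-1},\qquad
\bar D_i=M^{\dagger-1}(\bn_i+\ba_i)M^\dagger,\qquad \ba_i=a_i^\dagger ,
\label{param}
\end{equation}
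with $M(x)\in SL(N,\mathbb{C})$. Gauge transformations act by $M\to UM$, so
$H=M^\dagger M$ and $\ba$ are gauge invariant. Conjugation by $M^\dagger$ turns
(\ref{param}) into
\begin{equation}
\D_i=\nabla_i-\eta_i,\qquad \bD_i=\bn_i+\ba_i,\qquad
\eta_i=\nabla_iH\,H^{-1}+Ha_iH^{-1}.
\label{frame}
\end{equation}
We work in this frame and denote the field strength by $F$. From now on the fields
are regarded as matrices in the adjoint representation, and $\Tr$ is the trace in
that representation. The inner product on $V_q$ and the corresponding adjoint are
\begin{equation}
(\alpha,\alpha')=\int\alpha^\dagger H^{-1}\alpha',\qquad
O^*=H\,O^\dagger H^{-1}.\label{ip}
\end{equation}
In particular $\bD_i^{\,*}=-\D_i$.

One condition must be imposed on $\ba$. In \cite{KMN2} it is
$\nabla_i\ba_i-[\nabla_iHH^{-1},\ba_i]=0$. We use instead the slice
\begin{equation}
\Sigma=\{\ba\in V_1:\ \nabla_i\ba_i=0\},
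\end{equation}
and we take as coordinates on it
\begin{equation}
\beta=F_{\bar1\bar2}=\e_{ij}\left(\bn_i\ba_j+\ba_i\ba_j\right),\qquad
\tau=\pi_1\ba .\label{beta}
\end{equation}
The finitely many variables $\tau$ are instanton moduli. They are absent for the
trivial connection on $\CP$.

Four operators will be used throughout:
\begin{align}
u&:V_0\to V_1, & (u\vartheta)_i&=\bD_i\vartheta, &
v&:V_1\to V_2, & v\alpha&=\e_{ij}\bD_i\alpha_j,\nonumber\\
p&:V_1\to V_0, & p\alpha&=-\nabla_i\alpha_i, &
w&:V_2\to V_1, & (w\chi)_j&=-\e_{ij}\nabla_i\chi .
\end{align}
They obey $pw=0$ and $vu=\beta$. Hodge theory and (\ref{H2}) show that $w$ is
injective and that $\Sigma=\ker p=wV_2\oplus\HH^1$.

We call $\ba$ \emph{regular} if $pu+\pi_0$ and $vw$ are invertible. This condition
does not involve $H$, and it holds at $\ba=0$. By the analytic Fredholm theorem,
it fails only on a discrete subset of any complex line through the origin. We will
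see that the coordinates are nondegenerate at regular points. By the implicit
function theorem in Sobolev spaces, they then describe an open subset of
$\mathcal{A}$ containing the whole complex gauge orbit of the reference connection.
Our results hold for all smooth $H$ and all smooth regular $\ba$.

\section{The metric and volume element}

Let $\vartheta=\delta M^\dagger M^{\dagger-1}$. The variation of (\ref{param}) is
$M^\dagger\,\delta\bar D\,M^{\dagger-1}=u\vartheta+\delta\ba$, so the Euclidean
metric on $\mathcal{A}$ is $\|u\vartheta+\delta\ba\|^2$. The parametrization has a
finite-dimensional redundancy, $(M^\dagger,\ba)\to(VM^\dagger,V\ba V^{-1})$ with $V$
covariantly constant. Along its orbits $\pi_0\vartheta$ is the Maurer-Cartan form.
Adding $\|\pi_0\vartheta\|^2$ to the metric therefore multiplies the volume element
by the Haar measure of this group, which is to be divided out. So we consider
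\begin{equation}
ds^2=\|y\|^2,\qquad
y=(\alpha,c)=(u\vartheta+\delta\ba,\ \pi_0\vartheta)\in V_1\oplus\HH^0 .
\label{y}
\end{equation}
The finite-dimensional summands $\HH^0$ and $\HH^1$ always carry the norms they
have at $H=1$.

The range of $p$ is orthogonal to $\HH^0$ at $H=1$, and $p\,\delta\ba=0$. Hence
(\ref{y}) has, for every $y$, the unique solution
\begin{equation}
\vartheta=K(p\alpha+c),\qquad \delta\ba=\alpha-uK(p\alpha+c),\qquad
K=(pu+\pi_0)^{-1}.\label{solve}
\end{equation}
With this expression for $\delta\ba$, define
\begin{equation}
Q_0\vartheta=(u\vartheta,\pi_0\vartheta),\qquad
Q_1y=(\delta\beta,\delta\tau)=(v\,\delta\ba,\ \pi_1\delta\ba).
\end{equation}
By (\ref{solve}), $Q_0$ is injective and
$V_1\oplus\HH^0=\mathrm{im}\,Q_0\oplus\Sigma$. The map $Q_1$ vanishes on the first
summand. It is bijective on the second because $vw$ is invertible. Thus
\begin{equation}
0\longrightarrow V_0\xrightarrow{\;Q_0\;}V_1\oplus\HH^0
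\xrightarrow{\;Q_1\;}V_2\oplus\HH^1\longrightarrow0
\label{complex}
\end{equation}
is an exact sequence. Up to smoothing operators of finite rank,
\begin{equation}
Q_0=u,\qquad Q_1=v+R,\qquad R=-\beta Kp .\label{R}
\end{equation}
The operator $R$ is pseudodifferential of order $-1$, and it compensates for
$vu\neq0$. The complex (\ref{complex}) is \emph{independent of $H$ and holomorphic
in $\ba$}. These two properties make the exact calculation possible. The
construction applies to any regular $\ba$, whether or not it lies on $\Sigma$.

Put $\xi=(\delta\beta,\delta\tau)$. By exactness, $y$ has the orthogonal
decomposition $y=Q_0\vartheta'+Q_1^*(Q_1Q_1^*)^{-1}\xi$, where
$\vartheta'-\vartheta$ is linear in $\xi$. Therefore
\begin{equation}
ds^2=(\vartheta',Q_0^*Q_0\,\vartheta')+(\xi,(Q_1Q_1^*)^{-1}\xi).
\end{equation}
The shift from $\vartheta$ to $\vartheta'$ is triangular and has unit Jacobian. The
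metric $\|\vartheta\|^2$ gives the Haar measure of $SL(N,\mathbb{C})$ at each point.
As in \cite{KMN2}, this is the Haar measure of $SU(N)$ times the invariant measure
$d\mu(H)$ on $SL(N,\mathbb{C})/SU(N)$. The metric $\|\delta\beta\|^2$ gives the flat
measure, since $\det H=1$. Removing the gauge group, we arrive at
\begin{align}
d\mu[\mathcal{C}]&=e^\Gamma\,d\tau\,d\bar\tau\,
\prod_x d\mu(H)\,d\beta\,d\beta^\dagger,\label{measure}\\
\Gamma&=\log\det(Q_0^*Q_0)-\log\det(Q_1Q_1^*).\label{Gamma}
\end{align}
Division by the finite-dimensional redundancy is understood in (\ref{measure}).
Equation (\ref{Gamma}) identifies $\Gamma$ as the analytic torsion of
(\ref{complex}).

\section{Regularization}

We define the determinants by zeta functions,
$\log\det\Box=-\partial_z\TR\,\Box^{-z}|_{z=0}$, where $\TR$ is the functional
trace. This respects gauge invariance and the symmetries of the background. Section
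5.4 shows that a proper-time cutoff gives the same answer without counterterms.

Let $\Delta=-\frac12(\D_i\bD_i+\bD_i\D_i)$. Let $\Box$ be an invertible classical
pseudodifferential operator with the same principal symbol as $\Delta$, and let $O$
be any classical pseudodifferential operator. We need the following standard
results \cite{See,Wod,CDMP}. The trace of $O\,\Box^{-z}$ continues meromorphically
in $z$, with
\begin{equation}
\TR(O\,\Box^{-z})=\frac{\Res O}{z}+\TR^\Box O+\mathcal{O}(z).
\end{equation}
Here $\Res$ is one half of the Wodzicki residue. It is cyclic and independent of
$\Box$. It is the integral of the order $-4$ part of the symbol over $X$ and over
the unit sphere of momenta, so it vanishes on operators of lower order. Under a
variation of $\Box$ at fixed $O$,
\begin{equation}
\delta\log\det\Box=\TR^\Box(\delta\Box\,\Box^{-1}),\qquad
\delta\,\TR^\Box O=-\Res(O\,\delta\log\Box).\label{rules}
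\end{equation}
If $O$ is a multiplication operator, $\TR^\Box O$ is the coefficient of $t^0$ in
$\TR(Oe^{-t\Box})$, and it is unaffected by smoothing changes of $\Box$. We write
$\STR$ and $\SRes$ for the alternating sums over the degree $q$.

We also need the local index theorem \cite[Theorem 4.1]{BGV}. On a K\"ahler surface,
\begin{equation}
\mathsf{D}=u+v+u^*+v^*
\end{equation}
is a multiple of the twisted spin$^c$ Dirac operator for any gauge field,
integrable or not. For a matrix field $\theta$ the theorem gives
\begin{equation}
\lim_{t\to0}\STR\big(\theta\,e^{-t\mathsf{D}^2}\big)
=\int_X\mathrm{Td}(X)\wedge\Tr\big(\theta\,e^{iF/2\pi}\big).\label{index}
\end{equation}

It is useful to let the two differentials in (\ref{Gamma}) vary independently, as is
done for the Dolbeault complex in \cite{LMNS,CM}. Let $Q=(Q_0,Q_1)$, and let $P$ be
a first-order operator of degree $-1$ with $P^2=0$. Suppose that $\Box=QP+PQ$ is an
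operator of the type described above, with blocks $\Box_q$, and put
\begin{equation}
T(Q,P)=\log\det\Box_0-\log\det\Box_2 .
\end{equation}
Then $\Gamma=T(Q,Q^*)$. Consider a variation $\delta P=[\Theta,P]$ at fixed $Q$,
with $\Theta$ of degree zero. Both $P$ and $Q$ commute with $\Box$. Using
(\ref{rules}) and the cyclicity of the trace at large $\re\,z$, we get
\begin{align}
\delta\log\det\Box_0&=\TR_0^\Box\,\Theta-\TR_1^\Box(\Theta\,QP\,\Box^{-1}),\nonumber\\
\delta\log\det\Box_2&=\TR_1^\Box(\Theta\,PQ\,\Box^{-1})-\TR_2^\Box\,\Theta .
\end{align}
Each line contains a nonlocal projection. In the difference the two projections add
up to the identity, and so
\begin{equation}
\delta T=\STR^\Box\,\Theta .\label{key}
\end{equation}

\section{Results}

Up to the constant $\Gamma(H=1,\ba=0)$, which we drop, the complete answer is
\begin{align}
\Gamma&=\Gl+\log|J(\ba)|^2,\nonumber\\
\Gl&=\frac{\kappa}{2\pi}\,S(H,a,\ba)
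+\frac1{2\pi^2}\int\Tr\big(\beta H\beta^\dagger H^{-1}\big)
-\frac1{2\pi^2}\,\re\int\Tr\big(\beta\,[\eta_1,\eta_2]\big).
\label{main}
\end{align}
Here $\eta$ and $\beta$ are given by (\ref{frame}) and (\ref{beta}), and
\begin{align}
S(H,a,\ba)&=S_{\rm wzw}(H)-\frac1\pi\int\Tr\Big[\ba_i\,\nabla_iHH^{-1}
+H^{-1}\bn_iH\,a_i+\ba_iHa_iH^{-1}\Big],\label{S}\\
J(\ba)&=\mathcal{N}\,\frac{\det(pu+\pi_0)}{\det(vw)} .\label{J}
\end{align}
The constant $\mathcal{N}$ is fixed by $J(0)=1$. The functional $J$ is holomorphic
in $\ba$ and independent of $H$; it is worked out in section 5.3. The action
$S_{\rm wzw}$ is that of \cite{Don,NS} in the normalization of \cite{KMN2}. It is
characterized by $S_{\rm wzw}(1)=0$ and
\begin{equation}
\delta S_{\rm wzw}=\frac1\pi\int\Tr\big[\theta\,\bn_i(\nabla_iHH^{-1})\big],
\qquad\theta=\delta H\,H^{-1}.\label{dS0}
\end{equation}
The functional (\ref{S}) is the gauged action of \cite{Nair} without its
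$H$-independent term $\Tr\ba_ia_i$.

We establish (\ref{main}) for every regular $\ba$, on or off the slice. We first
show that $\Gamma-\Gl$ is independent of $H$, and then identify it with $\log|J|^2$.

\subsection{The WZW action and the mass term}

Vary $H$ at fixed $\ba$. By (\ref{frame}) and (\ref{ip}), the field
$\theta=\delta HH^{-1}$ obeys $\theta^*=\theta$, and
\begin{equation}
\delta Q=0,\qquad\delta Q^*=[\theta,Q^*],\qquad
\delta\eta_i=\D_i\theta,\qquad\delta\beta^*=[\theta,\beta^*].\label{vars}
\end{equation}
Here $\theta$ acts as zero on the finite-dimensional summands. Equation (\ref{key})
gives $\delta\Gamma=\STR^\Box\theta$. By (\ref{R}), $\Box$ equals
$(\mathsf{D}+R+R^*)^2$ up to smoothing operators. Since $R$ has order $-1$, it can
contribute only to second order. The calculation in Appendix A gives
\begin{align}
\delta\Gamma=\int_X\mathrm{Td}(X)\wedge\Tr\big(\theta e^{iF/2\pi}\big)
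&+\frac1{\pi^2}\,\re\int\e_{ij}\Tr\big[(\D_i\theta)\,\beta\,\eta_j\big]\nonumber\\
&-\frac1{2\pi^2}\int\Tr\big(\theta\,[\beta,\beta^*]\big).\label{anomaly}
\end{align}
For $\beta=0$ this is the anomaly formula of \cite{BGS}.

In the adjoint representation the generators are antisymmetric matrices. Hence
$\Tr\theta=0$ and $\Tr(\theta F\wedge F)=0$. The first term of (\ref{anomaly})
reduces to
\begin{equation}
\frac{i}{4\pi}\int_Xc_1\wedge\Tr(\theta F)
=\frac{\kappa}{2\pi^2}\int\Tr(\theta F_{i\bar i}),\qquad
F_{i\bar i}=\nabla_i\ba_i+\bn_i\eta_i+[\ba_i,\eta_i].\label{first}
\end{equation}
To integrate it, we use $\delta(H^{-1}\bn_iH)=H^{-1}(\bn_i\theta)H$ and
$\delta\eta_i=\D_i\theta$. Partial integration gives
\begin{align}
\delta\int\Tr(\ba_i\eta_i)
&=-\int\Tr\big[\theta\,(\nabla_i\ba_i+[\ba_i,\eta_i])\big],\nonumber\\
\delta\int\Tr(H^{-1}\bn_iH\,a_i)
&=-\int\Tr\big[\theta\,\bn_i(Ha_iH^{-1})\big].
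\end{align}
Together with (\ref{dS0}) these imply
$\delta S=\frac1\pi\int\Tr(\theta F_{i\bar i})$, so (\ref{first}) equals
$(\kappa/2\pi)\,\delta S$.

For the other two terms we use (\ref{vars}) and the identity
$\Tr(ABC)=\frac12\Tr(A[B,C])$ for adjoint generators. They give
\begin{equation}
\e_{ij}\Tr\big[(\D_i\theta)\beta\eta_j\big]
=-\tfrac12\,\delta\,\Tr\big(\beta[\eta_1,\eta_2]\big),\qquad
\Tr\big(\theta[\beta,\beta^*]\big)=-\delta\,\Tr(\beta\beta^*).
\end{equation}
Thus $\delta\Gamma=\delta\Gl$. The space of positive $H$ is connected, so
$f=\Gamma-\Gl$ is independent of $H$.

\subsection{The $H$-independent terms}

We now show that $f$ is the real part of a holomorphic functional. This is the
analogue of Quillen's factorization in two dimensions \cite{Qui}. Treat $\ba$ and
$a$ as independent, and let $\delta$ vary $\ba$ and $\delta'$ vary $a$. Then
$\delta$ acts only on $Q$, and $\delta'$ only on $P=Q^*$.

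At a given point put $h=Q\Box^{-1}$, so that $Ph+hP=1$. From $P^2=0$ we have
$P\,\delta'P=-\delta'P\,P$. It follows that $\delta'P=[\Theta,P]$ with
$\Theta=\delta'P\,h$. The same $\Theta$ can be used when $Q$ is subsequently varied,
because $P$ and $\delta'P$ do not change. Equations (\ref{key}) and (\ref{rules})
then give
\begin{equation}
\delta\delta'\Gamma=-\SRes\big(\delta'P\;Q\,\Box^{-1}\,\delta\log\Box\big).
\label{mixed}
\end{equation}

Being a residue, (\ref{mixed}) is local. Up to smoothing operators, $Q$ and $P$ are
built from the two complex connections
\begin{equation}
\mathcal{B}=(\nabla,\ \bn+\ba),\qquad
\mathcal{B}'=H\,(\nabla-a,\ \bn)\,H^{-1},
\end{equation}
respectively. Assign dimension one to potentials and to derivatives. The operator in
(\ref{mixed}) is dimensionless. By the symbol calculus, its residue density is
therefore a polynomial of dimension four in $\delta\ba$,
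$\delta'\eta=H\,\delta'a\,H^{-1}$, the potentials of $\mathcal{B}$ and
$\mathcal{B}'$, and derivatives of these and of the metric. It does not depend on
the choice of complex frame for the gauge bundle. The same statements hold for
$\delta\delta'\Gl$, since $\eta$ and $\eta^*$ are the components of
$\mathcal{B}-\mathcal{B}'$. After partial integration we have
\begin{equation}
\delta\delta'f=\int\mathcal{L},\qquad
\mathcal{L}=\Tr\big[\delta\ba_i\,(L\,\delta'\eta)_i\big],
\end{equation}
where $L$ is a differential operator of total dimension two.

The variations are arbitrary and $f$ is independent of $H$, so $\mathcal{L}(x)$ is
independent of $H$ at each point $x$. It is a polynomial in the entries of $H$ and
their derivatives at $x$. Hence it remains constant when $H$ is continued from
positive hermitian values to all of $SL(N,\mathbb{C})$. Such a change of $H$ is a
gauge transformation of $(\mathcal{B}',\delta'\eta)$ alone. Combining it with a
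change of frame, we see that $\mathcal{L}(x)$ is invariant under \emph{independent}
gauge transformations of $(\mathcal{B},\delta\ba)$ and $(\mathcal{B}',\delta'\eta)$.

Put each connection in its own radial gauge about $x$. Both potentials then vanish
at $x$, and their first derivatives are given by their curvatures. Since $L$ has
dimension two, no term of $\mathcal{L}(x)$ contains both curvatures. Now average
over constant $SU(N)$ rotations of the two sets of fields separately, which leaves
$\mathcal{L}(x)$ unchanged. A term without the curvature of $\mathcal{B}$ contains
just one field of the first set, namely $\delta\ba$. Its average is zero, because
the adjoint representation has no invariant vector. A term without the curvature of
$\mathcal{B}'$ averages to zero for the same reason. We conclude that
\begin{equation}
\delta\delta'f=0 .
\end{equation}

It remains to evaluate the holomorphic part. Set $H=1$ and replace $(\ba,a)$ by
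$(\zeta\ba,\zeta'a)$. Near the origin $f$ is holomorphic in $\zeta$ and $\zeta'$, so
\begin{equation}
f(\zeta,\zeta')=f(\zeta,0)+f(0,\zeta')-f(0,0).
\end{equation}
At $\zeta'=0$ we have $\Gl=0$, and the two components of $P$ are
$(\alpha,c)\mapsto p\alpha+c$ and $(\chi,\tau)\mapsto(w\chi+\tau,0)$. The second map
takes values in $\Sigma$. Therefore
\begin{equation}
\Box_0=pu+\pi_0,\qquad\Box_2=\begin{pmatrix}vw&v\\0&1\end{pmatrix},
\end{equation}
and $f(\zeta,0)-f(0,0)=\log J(\zeta\ba)$. The term $f(0,\bar\zeta)$ is the complex
conjugate of $f(\zeta,0)$. This proves (\ref{main}) for $\zeta\ba$ with $\zeta$
small. Both sides are real-analytic on the set of $\zeta$ for which $\zeta\ba$ is
regular. That set has discrete complement and is thus connected, so (\ref{main})
holds at $\zeta=1$ as well.

\subsection{The holomorphic factor}

On the slice the two operators in (\ref{J}) have the same form,
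\begin{equation}
pu=-\bn\cdot\nabla-\ba\cdot\nabla\quad\text{on }V_0,\qquad
vw=-\bn\cdot\nabla-\ba\cdot\nabla\quad\text{on }V_2 .\label{same}
\end{equation}
They differ only in the line bundle on which they act. For an irreducible instanton
on K3 or a torus they coincide and $\pi_0=0$, so $J=1$. Since $\kappa=0$ in that
case, the entire Jacobian is given by
\begin{equation}
\Gamma=\frac1{2\pi^2}\,\re\int
\Tr\Big[\beta\,\big(H\beta^\dagger H^{-1}-[\eta_1,\eta_2]\big)\Big].\label{K3}
\end{equation}

For the trivial connection on $\CP$, set $r=1$ and represent points by unit vectors
$Z\in\mathbb{C}^3$. Let $\mathbf{a}(Z)$ be the horizontal lift of the
matrix-valued vector field $\ba\cdot\nabla$, so that
$\ba\cdot\nabla=\mathbf{a}\cdot\partial/\partial Z$ and $\bar Z\cdot\mathbf{a}=0$.
We show in Appendix B that
\begin{align}
\log J=-\sum_{n\geq3}\frac1n\int&\prod_{m=1}^n
\frac{d\mu(Z_m)}{2\,(1-|\sigma_m|^2)^2}\;
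\Tr\Big[(\mathbf{a}(Z_1)\cdot\bar Z_2)\cdots(\mathbf{a}(Z_n)\cdot\bar Z_1)\Big]
\nonumber\\
&\times\Big[\prod_{m=1}^n(2-|\sigma_m|^2)\,\bar\sigma_m-\prod_{m=1}^n\sigma_m^2\Big].
\label{series}
\end{align}
Here $\sigma_m=\bar Z_{m+1}\cdot Z_m$, $Z_{n+1}=Z_1$, and $d\mu$ is the volume
element of $\CP$ normalized to one. Every integral converges absolutely. The series
converges for small $\ba$, and (\ref{J}) provides the continuation of $J$. There is
no quadratic term, so $J$ does not modify the mass term in (\ref{S}).

\subsection{Cancellation of the ultraviolet divergences}

Zeta functions discard power divergences, so finiteness has to be examined
separately. With a proper-time cutoff $\varepsilon$, (\ref{Gamma}) becomes
\begin{equation}
\Gamma_\varepsilon=-\int_\varepsilon^\infty\frac{dt}t\,k(t),\qquad
k(t)=\TR\,e^{-t\Box_0}-\TR\,e^{-t\Box_2}.
\end{equation}
Up to finite-rank terms, which change $k(t)$ by a constant plus $\mathcal{O}(t)$,
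\begin{equation}
\Box_0=u^*u,\qquad\Box_2=vv^*+E,\qquad E=Rv^*+vR^*+RR^* .
\end{equation}

We have $u^*u=\Delta-\frac12F_{i\bar i}$ and
$vv^*=\Delta+\frac12F_{i\bar i}+\kappa$. Through order $t^0$, the heat traces of
these operators are at most quadratic in $F$. The linear terms vanish because
$\Tr F=0$. The quadratic terms, $\Tr(F_{i\bar i})^2$ and
$\Tr F_{\mu\nu}F^{\mu\nu}$, have equal coefficients for the two operators and cancel
in $k(t)$.

We show in Appendix A that $E$ has order $-1$, that its principal symbol is odd in
the momentum, and that $\Res(E\Delta^{-1})=0$. By Duhamel's formula its contribution
to $k(t)$ is
\begin{equation}
t\,\TR(Ee^{-t\Delta})+\mathcal{O}(t^{1/2})
=b\,t^{-1/2}+\Res(E\Delta^{-1})+\mathcal{O}(t^{1/2}).
\end{equation}
The coefficient $b$ is proportional to the angular average of the principal symbol,
so it vanishes. The field-dependent part of $k(t)$ is therefore
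$\mathcal{O}(t^{1/2})$. Consequently
$\Gamma_\varepsilon(H,\ba)-\Gamma_\varepsilon(1,0)$ converges as $\varepsilon\to0$,
and its limit is the zeta-function value (\ref{main}).

\section{Discussion}

The volume element of the gauge orbit space is given by (\ref{measure}) and
(\ref{main}). On $\CP$ the exponent is
\begin{equation}
\Gamma=\frac{3}{2\pi r^2}\,S(H,a,\ba)
+\frac1{2\pi^2}\,\re\int
\Tr\Big[\beta\,\big(H\beta^\dagger H^{-1}-[\eta_1,\eta_2]\big)\Big]
+\log|J(\ba)|^2 .\label{final}
\end{equation}
The dependence on $H$ terminates at dimension four. No expansion in fields or
derivatives is involved in (\ref{final}), so no infrared cutoff is needed to control
omitted terms.

The relation to \cite{KMN2} is simplest at $a=0$. The coordinate used there is a
field $\chi^\dagger$ with $\ba=-v^*\chi^\dagger$ to first order. Apart from zero
modes, the Jacobian is then the \emph{product} $\det(u^*u)\det(vv^*)$, in which the
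nonlocal projections of section 4 do not cancel. Since
$\delta\beta=-vv^*\delta\chi^\dagger$, passing to $\beta$ supplies a factor
$\det(vv^*)^{-2}$ and turns the product into a ratio. The WZW coefficients of the two
determinants were found in \cite{KMN1,KMN2} by point splitting. They are
$5/(2\pi r^2)$ and $1/(\pi r^2)$, and their sum is the value $7/(2\pi r^2)$ quoted
above. Their difference is
\begin{equation}
\frac5{2\pi r^2}-\frac1{\pi r^2}=\frac3{2\pi r^2},
\end{equation}
in agreement with (\ref{final}). Equation (\ref{first}) shows that this number is
fixed by the first Chern class of $\CP$. If the theory is reduced to $H$ by inserting
$\delta(F^{0,2})$, the branch through $\ba=0$ carries exactly the 4d-WZW weight with
this coefficient.

The mass term in (\ref{final}) is
\begin{equation}
-\frac3{2\pi^2r^2}\int\Tr\big(\ba_iHa_iH^{-1}\big).
\end{equation}
It has the same form and sign as in \cite{KMN2}. Its coefficient, however, is finite,
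is tied to that of the WZW action, and vanishes as $r\to\infty$. The need for a mass
counterterm in the Jacobian, which was related to dimensional transmutation in
\cite{Nair,KMN2}, thus depends on the coordinates and the regulator. This does not
exclude a dynamical gluon mass. The integration over $H$ and $\beta$ has divergences
of its own, and the running of the coupling must arise there.

The result has the limitations usual for this kind of calculation. It evaluates a
regularized Jacobian, and it does not construct the product measure in
(\ref{measure}). A different regularization could change the local terms, so the
remaining integration must be regularized compatibly. Finally, the coordinates are
local on $\mathcal{C}$, as the Gribov problem leads one to expect \cite{Sin}. There
is a chart around the complex orbit of each instanton on $\CP$, but we have not
addressed whether these charts cover $\mathcal{C}$ or how they should be patched
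together.

\section*{Appendix A: Calculating the residues}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

In this appendix $\mathcal{O}_n$ denotes an operator of order at most $n$, and
inverses are taken modulo smoothing operators. Derivatives in parentheses act only on
the field beside them. The principal symbol of $\Delta$ is $k^2/4$. For matrix fields
$f$, $f_j$, $f_{kj}$, integration over the momentum $k$ gives
\begin{align}
\Res(f\Delta^{-2})&=\frac1{\pi^2}\int\Tr f, &
\Res(f_{kj}\bD_k\D_j\Delta^{-3})&=-\frac1{2\pi^2}\int\Tr f_{kk},\nonumber\\
\Res(f_j\D_j\Delta^{-2})&=0, &
\Res(f_{kj}\D_k\D_j\Delta^{-3})&=0 .\label{A1}
\end{align}
The operator $f_j\D_j\Delta^{-2}$ has order $-3$. Its symbol of order $-4$ is linear
in the connection and in the first derivatives of the metric, so it vanishes at the
origin of a radial gauge and normal coordinates. The other three formulae involve
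only principal symbols. We will also use
\begin{align}
[\Delta,f]&=-(\D_kf)\bD_k-(\bD_kf)\D_k+\mathcal{O}_0,\qquad
[\Delta,\D_j]=\mathcal{O}_1,\nonumber\\
K&=\Delta^{-1}+\eta_k\bD_k\Delta^{-2}+\mathcal{O}_{-4},\qquad
R_j=\beta K(\D_j+\eta_j).\label{A2}
\end{align}
The second line follows from $\nabla=\D+\eta$, with $R\alpha=R_j\alpha_j$.

To derive (\ref{anomaly}), put $\mathsf{R}=R+R^*$ and
$\mathsf{D}_s=\mathsf{D}+s\mathsf{R}$. Let $I(s)$ be the coefficient of $t^0$ in
$\STR(\theta e^{-t\mathsf{D}_s^2})$. Then $I(0)$ is given by (\ref{index}), and
$I(1)=\delta\Gamma$. We have
$\partial_s\log\mathsf{D}_s^2=\{\mathsf{D}_s,\mathsf{W}\}$, where
\begin{equation}
\mathsf{W}=\int_0^\infty d\lambda\,(\mathsf{D}_s^2+\lambda)^{-1}\,\mathsf{R}\,
(\mathsf{D}_s^2+\lambda)^{-1}
=\mathsf{R}\Delta^{-1}-\tfrac12[\Delta,\mathsf{R}]\Delta^{-2}+\mathcal{O}_{-5}.
\label{A3}
\end{equation}
The last step uses $\mathsf{D}_s^2=\Delta+\mathcal{O}_0$. Both $\mathsf{D}_s$ and
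$\mathsf{W}$ are odd, so (\ref{rules}) and graded cyclicity give
$I'(s)=\SRes([\mathsf{D}_s,\theta]\,\mathsf{W})$. Integrating over $s$,
\begin{equation}
I(1)-I(0)=\SRes\big([\mathsf{D},\theta]\,\mathsf{W}\big)
+\tfrac12\,\SRes\big([\mathsf{R},\theta]\,\mathsf{R}\Delta^{-1}\big).\label{A4}
\end{equation}

The second operator in (\ref{A4}) has order $-4$, so only principal symbols matter.
At that level $RR^*=\beta\beta^*\Delta^{-1}$, and the trace of $R^*R$ over the form
index is $\beta^*\beta\Delta^{-1}$. The second term is therefore
\begin{equation}
-\SRes(\theta\,\mathsf{R}^2\Delta^{-1})
=-\frac1{\pi^2}\int\Tr\big(\theta[\beta,\beta^*]\big).\label{A5}
\end{equation}

For the first term, write $\mathsf{W}=W+W^*+\mathcal{O}_{-5}$ with $W:V_1\to V_2$.
Since $[v^*,\theta]=-[v,\theta]^*$, the contributions of $V_1$ and $V_2$ are complex
conjugates, and their sum is $-2\,\re\,\Res([v^*,\theta]W)$. From (\ref{A2}) and
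(\ref{A3}),
\begin{align}
W_j={}&\beta\D_j\Delta^{-2}+\beta\eta_j\Delta^{-2}
+\beta\eta_k\bD_k\D_j\Delta^{-3}\nonumber\\
&+\tfrac12\big[(\D_k\beta)\bD_k+(\bD_k\beta)\D_k\big]\D_j\Delta^{-3}
+\mathcal{O}_{-5}.
\end{align}
By (\ref{A1}), this may be replaced inside the residue by
$[\frac12\beta\eta_j-\frac14(\D_j\beta)]\Delta^{-2}$. With
$[v^*,\theta]_j=-\e_{ij}(\D_i\theta)$, the first term of (\ref{A4}) becomes
\begin{equation}
\frac1{\pi^2}\,\re\int\e_{ij}\Tr\Big[(\D_i\theta)
\Big(\beta\eta_j-\tfrac12(\D_j\beta)\Big)\Big].\label{A7}
\end{equation}
Finally $[\D_2,\D_1]=\beta^*$, so partial integration gives
\begin{equation}
\int\e_{ij}\Tr\big[(\D_i\theta)(\D_j\beta)\big]
=-\int\Tr\big([\beta^*,\theta]\beta\big)
=-\int\Tr\big(\theta[\beta,\beta^*]\big).\label{A8}
\end{equation}
This quantity is real. Adding (\ref{A5}) and (\ref{A7}) and using (\ref{A8}), we
obtain (\ref{anomaly}).

We turn to the operator $E$ of section 5.4. We have $Rv^*=-\beta K\,pv^*$, where
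\begin{equation}
pv^*=\e_{ij}(\D_j+\eta_j)\D_i=\beta^*+\e_{ij}\eta_j\D_i .\label{A9}
\end{equation}
Thus $Rv^*$ has order $-1$ and an odd principal symbol. The same is true of $E$,
since $RR^*$ has order $-2$. From (\ref{A2}),
\begin{equation}
K\eta_j=\eta_j\Delta^{-1}
+\big[\big((\D_k\eta_j)+\eta_k\eta_j\big)\bD_k+(\bD_k\eta_j)\D_k\big]\Delta^{-2}
+\mathcal{O}_{-4}.
\end{equation}
The integrability of the reference connection, $[\D_1+\eta_1,\D_2+\eta_2]=0$, reads
$\e_{ij}[(\D_i\eta_j)+\eta_i\eta_j]=\beta^*$. Using (\ref{A1}) we find
\begin{equation}
\Res(Rv^*\Delta^{-1})=-\frac1{\pi^2}\Big(1-\frac12\Big)\int\Tr\beta\beta^* .
\end{equation}
The adjoint term $vR^*$ gives the same value, and
$\Res(RR^*\Delta^{-1})=\pi^{-2}\int\Tr\beta\beta^*$. The three terms add up to
$\Res(E\Delta^{-1})=0$.

\section*{Appendix B: The series for $J$ on $\CP$}
\renewcommand{\theequation}{B\arabic{equation}}
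\setcounter{equation}{0}

The linear term of $\log J$ vanishes by invariance under constant $SU(N)$ rotations.
The quadratic term is an $SU(3)$-invariant complex bilinear form on
$\Sigma\cong V_2$. This space contains only representations of type $(l+3,l)$. Their
duals, of type $(l,l+3)$, do not occur in it, so the quadratic term vanishes too.

For the higher terms, regard elements of $V_0$ and $V_2$ as functions of $Z$ of
charge $0$ and $3$. The Green's functions of $-\bn\cdot\nabla$ with respect to $d\mu$
were obtained in \cite{KMN1,KMN2}. In terms of $\sigma=\bar Y\cdot Z$ and
$\rho=|\sigma|^2$, they are
\begin{align}
G(Z,Y)&=\frac{\rho}{2(1-\rho)}-\frac12\log(1-\rho)-\frac34,\nonumber\\
\tilde G(Z,Y)&=\frac1{\bar\sigma^3}
\left[\frac{\rho}{2(1-\rho)}+\frac\rho2+\log(1-\rho)\right].
\end{align}
The derivative $\ba\cdot\nabla$ annihilates constants and $\bar\sigma$, and it sends
$\rho$ to $\bar\sigma\,\mathbf{a}\cdot\bar Y$. The operators $B=\ba\cdot\nabla G$ and
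$\tilde B=\ba\cdot\nabla\tilde G$ therefore have the kernels
\begin{equation}
B(Z,Y)=\frac{\mathbf{a}(Z)\cdot\bar Y}{2(1-\rho)^2}\,(2-\rho)\,\bar\sigma,\qquad
\tilde B(Z,Y)=\frac{\mathbf{a}(Z)\cdot\bar Y}{2(1-\rho)^2}\,\sigma^2 .\label{B2}
\end{equation}
Both have order $-1$. By (\ref{same}) and (\ref{rules}), the term of degree $n$ in
$\log\det(pu+\pi_0)$ is $-\frac1n\TR^\Box B^n$, plus residues of operators of order at
most $-n$. Here $\Box$ is the operator at $\ba=0$. The same holds for $\log\det(vw)$,
with $\tilde B$ and $\tilde\Box$. For $n\geq5$ the residues vanish and the traces are
ordinary traces, so (\ref{B2}) gives (\ref{series}).

For $n=3,4$, fix a point $x$ and trivialize the charge 3 line bundle by radial
transport from $x$. The symbols at $x$ for the two determinants then differ only
through the curvature of that bundle, which lowers the order by at least two. The
residues therefore cancel. For the same reason, the symbol at $x$ of
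$B^n\Box^{-z}-\tilde B^n\tilde\Box^{-z}$ has order at most $-5-2\,\re\,z$, and it is
integrable near $z=0$. The difference of the regularized trace densities is thus the
coincidence limit of the difference of the kernels of $B^n$ and $\tilde B^n$.

To see that this limit is the integral in (\ref{series}), let $d_m$ be the distance
between the $m$th point and the next. Each kernel in (\ref{B2}) is bounded by a
multiple of $d_m^{-3}$. When all the points are close together, we can choose phases
so that
\begin{equation}
\sigma_m=1+\bar Z_1\cdot(Z_m-Z_{m+1})+\mathcal{O}\Big(\sum_ld_l^2\Big).
\end{equation}
The linear terms cancel in the cyclic product. The last bracket in (\ref{series}) is
therefore $\mathcal{O}(\sum_ld_l^2)$, and this remains true if the chain is closed by
radial transport. The integrand is then bounded by a sum of products of $n-1$ factors
$d^{-3}$ and one factor $d^{-1}$. In four dimensions the convolution of these factors
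is finite and continuous at coincident endpoints for $n\geq3$. This gives absolute
convergence and justifies taking the limit under the integral.

\section*{Appendix C: Two checks of the dimension four terms}
\renewcommand{\theequation}{C\arabic{equation}}
\setcounter{equation}{0}

The following checks are not needed for the derivation. They test the two
coefficients found in Appendix A by different methods.

First consider flat space with $H=1$, to second order in the fields. The operators
$u^*u$ and $vv^*$ are transposes of each other, so their determinants cancel and
$\Gamma=-\TR^\Delta(E\Delta^{-1})$. By (\ref{A9}),
$Rv^*=-\beta\Delta^{-1}\e_{ij}\,\partial_i\circ a_j$ at this order, while
$RR^*=\beta\Delta^{-1}\beta^*$. Combine the two denominators with a Feynman parameter
$x$. For a mode of momentum $q$, the coefficient of $\int\Tr\beta\beta^*$ in $\Gamma$
is the value at $z=0$ of
\begin{equation}
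\frac{(q^2/4)^{-z}}{\pi^2z}\int_0^1dx\,x^{-z}\,\big[2(1-x)-1\big]
=\frac{(q^2/4)^{-z}}{\pi^2(1-z)(2-z)} .
\end{equation}
The pole and the $\log q^2$ term cancel. The remainder is $1/2\pi^2$, as in
(\ref{K3}).

Second, the derivation of (\ref{anomaly}) did not use any special property of the
adjoint representation. Its right-hand side should therefore be a closed one-form in
$H$ even when the symmetrized trace $\mathrm{Tr}_s$ of three generators is nonzero. In
that case the index term contains
$\gamma(\theta)=-\frac1{8\pi^2}\int_X\Tr(\theta F\wedge F)$. Partial integration and
the Bianchi identity give
\begin{equation}
\delta_1\gamma(\theta_2)-\delta_2\gamma(\theta_1)
=-\frac2{\pi^2}\,\re\int\e_{ij}\,\mathrm{Tr}_s
\big[(\D_i\theta_2)(\D_j\theta_1)\,\beta\big].
\end{equation}
Since $\delta\eta_j=\D_j\theta$, the second term of (\ref{anomaly}) has exactly the
opposite curl. This confirms its coefficient and sign.

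\begin{thebibliography}{99}

\bibitem{PW} A.M. Polyakov and P.B. Wiegmann, Phys. Lett. \textbf{B131}, 121 (1983).

\bibitem{GK} K. Gawedzki and A. Kupiainen, Phys. Lett. \textbf{B215}, 119 (1988);
Nucl. Phys. \textbf{B320}, 625 (1989).

\bibitem{KKN} D. Karabali, C. Kim and V.P. Nair, Nucl. Phys. \textbf{B524}, 661
(1998); Phys. Lett. \textbf{B434}, 103 (1998).

\bibitem{Nair} V.P. Nair, Phys. Rev. \textbf{D88}, 105027 (2013), arXiv:1307.7614.

\bibitem{Don} S.K. Donaldson, Proc. London Math. Soc. \textbf{50}, 1 (1985).

\bibitem{NS} V.P. Nair and J. Schiff, Phys. Lett. \textbf{B246}, 423 (1990);
Nucl. Phys. \textbf{B371}, 329 (1992).

\bibitem{KMN1} D. Karabali, A. Maj and V.P. Nair, \emph{Gauge and scalar fields on
$\CP$: A gauge-invariant analysis I}, Phys. Rev. \textbf{D106}, 085012 (2022),
arXiv:2110.11926.

\bibitem{KMN2} D. Karabali, A. Maj and V.P. Nair, \emph{Gauge and scalar fields on
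$\CP$: A gauge-invariant analysis II}, Phys. Rev. \textbf{D106}, 085013 (2022),
arXiv:2206.09985.

\bibitem{Maj} A. Maj, \emph{A gauge-invariant measure for gauge fields on $\CP$},
arXiv:2410.18700.

\bibitem{RS} D.B. Ray and I.M. Singer, Ann. Math. \textbf{98}, 154 (1973).

\bibitem{BGS} J.-M. Bismut, H. Gillet and C. Soul\'e, Commun. Math. Phys.
\textbf{115}, 49, 79, 301 (1988).

\bibitem{LMNS} A. Losev, G. Moore, N. Nekrasov and S. Shatashvili, \emph{Chiral
Lagrangians, anomalies, supersymmetry, and holomorphy}, hep-th/9606082;
\emph{Four-dimensional avatars of two-dimensional RCFT}, hep-th/9509151.

\bibitem{DK} S.K. Donaldson and P.B. Kronheimer, \emph{The Geometry of
Four-Manifolds} (Oxford University Press, 1990), chapter 6.

\bibitem{Nic} H. Nicolai, Phys. Lett. \textbf{B89}, 341 (1980); V. de Alfaro,
S. Fubini, G. Furlan and G. Veneziano, Phys. Lett. \textbf{B142}, 399 (1984).

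\bibitem{Sch} A.S. Schwarz, Commun. Math. Phys. \textbf{67}, 1 (1979).

\bibitem{See} R.T. Seeley, Proc. Symp. Pure Math. \textbf{10}, 288 (1967).

\bibitem{Wod} M. Wodzicki, in Lecture Notes in Mathematics \textbf{1289}
(Springer, 1987), p. 320.

\bibitem{CDMP} A. Cardona, C. Ducourtioux, J.-P. Magnot and S. Paycha, Infin. Dimens.
Anal. Quantum Probab. Relat. Top. \textbf{5}, 503 (2002); S. Scott, \emph{Traces and
Determinants of Pseudodifferential Operators} (Oxford University Press, 2010).

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat Kernels and Dirac
Operators} (Springer, 1992).

\bibitem{CM} S.E. Cappell and E.Y. Miller, \emph{Complex valued analytic torsion for
flat bundles and for holomorphic bundles with (1,1) connections}, arXiv:0810.4833.

\bibitem{Qui} D. Quillen, Funct. Anal. Appl. \textbf{19}, 31 (1985).

\bibitem{Sin} I.M. Singer, Commun. Math. Phys. \textbf{60}, 7 (1978).

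\end{thebibliography}

\end{document}
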